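# Eringen's nonlocal model: integrable strains or bounded stresses, but not both

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eringen's integral model of elasticity is widely used because averaging is expected to eliminate the infinite stresses that the classical theory predicts at corners and notches. The model is ill-posed for many interaction kernels, and this has led to the use of singular kernels of fractional type. We ask whether a kernel can provide both solvability and bounded stresses. We consider the traction problem for an isotropic body in dimension $n\ge2$, and kernels whose Fourier transform decays like $|\xi|^{-\alpha}$. If $\alpha<2$, solutions with integrable strain exist on all smooth bodies. If $\alpha\ge2$, or if the kernel is merely bounded, they fail to exist already on a ball. On the other hand, for every $\alpha<n$ the stress blows up like a power at the tip of each sufficiently shallow notch, under smooth tractions that vanish near the tip. For $\alpha>n$ the stress is always bounded. Thus the orders which make the model solvable are disjoint from those which remove the singularities.

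## 1. Introduction

In classical elasticity the stress at the tip of a re-entrant corner is in general infinite [20]. Eringen's theory [8, 15] replaces the local stress by its average against an interaction kernel. One of its main attractions has been the expectation that the averaged stress stays finite. This goes back to the crack computations of Eringen, Speziale and Kim [7], and it has been disputed from the start. Atkinson [2] showed that integral equations solved numerically in that line of work have no admissible solutions.

Solvability is the second long-standing difficulty. For the popular exponential and Helmholtz kernels, nonexistence or overdetermination is known for beams [17] and in the anti-plane problem for a half-space [11]. Kernels modified near the boundary have been proposed in response [14]. Evgrafov and Bellido [5] found a gap in the existence proof of Altan [1], and showed that the clamped problem is ill-posed for smooth kernels. They restored well-posedness by taking the Riesz potential as the kernel. Their theory has been extended to kernels generated by nonlocal gradients [3, 4], and [4] also treats a Neumann problem posed on a collar around the body.

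These works leave open whether the repaired model still serves its original purpose. A more singular kernel helps existence but smooths less. We show that no compromise is possible. We study the model with its usual traction boundary condition, for kernels of order $\alpha$, meaning that the Fourier transform behaves like $|\xi|^{-\alpha}$ at infinity. The outcome is as follows.

| Order of the kernel | Integrable strains on all smooth bodies | Bounded stresses on all Lipschitz bodies |
|---|---|---|
| $0<\alpha<2$ | yes (Theorem 9) | no (Theorem 12) |
| $2\le\alpha<n$ | no (Theorem 3) | no (Theorem 12) |
| $\alpha=n$ | no (Theorem 3) | not decided here |
| $\alpha>n$ | no (Theorem 3) | yes (Proposition 1) |

Theorem 3 requires no regularity of the kernel, and also covers every bounded kernel, for instance the Gaussian. The main result is Theorem 12. It applies to all Riesz kernels, and to Eringen's own Helmholtz kernel in three dimensions. For the latter, a conical notch of small slope $\kappa$ produces a stress singularity with exponent
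$$\frac{(1+\nu)(3-4\nu)}{8(1-\nu)}\,\kappa+O(\kappa^2),$$
where $\nu$ is Poisson's ratio. The leading coefficient does not depend on the internal length. We are not aware of an earlier proof that corner singularities persist in the purely nonlocal model.

The mechanism is the following. Averaging weakens the stress parallel to a free surface, but does not make it vanish. A shallow notch converts this stress into a shear traction at every length scale. We solve the half-space problem for such a traction and find that the parallel stress always increases, whatever the kernel. The gains at successive scales multiply.

Several tools are borrowed. The half-space problem is solved by Wiener–Hopf factorization [6]. Normal regularity comes from a translation argument in the manner of Savaré [19], and the nonexistence proof uses translation invariance as the $J$-integral does [16]. For local equations, first-order perturbation of a free surface appears in [9], and formulas which exponentiate the slope of a Lipschitz boundary appear in [12].

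The paper is organized as follows. Section 2 states the model. Section 3 treats solvability: first nonexistence, then a Korn inequality and boundary regularity, and finally existence. Section 4 is devoted to notches, and ends with an example and some open questions.

## 2. Nonlocal elasticity model

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outer normal $\hat n$. We write $\varepsilon_u=\operatorname{sym}\nabla u$. The material is homogeneous and isotropic:
$$CG=2\mu\operatorname{sym}G+\lambda(\operatorname{tr}G)I,\qquad \mu>0,\quad 2\mu+n\lambda>0.$$
Poisson's ratio $\nu=\lambda/(2\lambda+2\mu)$ then satisfies $\nu<1/2$ and $1+(n-2)\nu>0$.

A *kernel* is a nonzero, radial, locally integrable, tempered function $A$ whose Fourier transform $\int A(x)e^{-ix\cdot\xi}dx$ is a nonnegative locally integrable function $a(|\xi|)$. It has *order* $\alpha>0$ if
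$$a(k)\ge c(1+k)^{-\alpha}\quad(k>0),\qquad |a^{(m)}(k)|\le K_mk^{-\alpha-m}\quad(k\ge1,\ m\ge0).\tag{1}$$
Examples are the Riesz kernels $a=k^{-\alpha}$ with $\alpha<n$, and the Bessel kernels $a=(1+\ell^2k^2)^{-\alpha/2}$. The Helmholtz kernel is the Bessel kernel of order $2$.

A *smooth load* is a smooth field $F$ of symmetric matrices on $\mathbb R^n$, which we may take compactly supported. It represents the body force $-\operatorname{div}F$ and the traction $F\hat n$. The traction problem is
$$\varepsilon=1_\Omega\varepsilon_u,\qquad \sigma=A*C\varepsilon,\qquad \operatorname{div}(\sigma-F)=0\ \text{ in }\Omega,\qquad(\sigma-F)\hat n=0\ \text{ on }\partial\Omega.\tag{2}$$
The last two equations are understood weakly:
$$\int_\Omega(\sigma-F):\nabla v\,dx=0\qquad\text{for all }v\in C^\infty(\overline\Omega;\mathbb R^n).\tag{3}$$

A *solution with integrable strain* is a field $u\in L^1(\Omega)$ with $\varepsilon_u\in L^1(\Omega)$ which satisfies (3). For such fields Eringen's constitutive law is an ordinary integral over the body.

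The variational notion of solution uses the norm $\|f\|_A^2=(2\pi)^{-n}\int a|\hat f|^2d\xi$, with inner product $(\cdot,\cdot)_A$. Let $\mathcal E(\Omega)$ be the completion of $\{1_\Omega\varepsilon_v:v\in C^\infty(\overline\Omega;\mathbb R^n)\}$ in this norm. A *finite energy solution* is an $\varepsilon\in\mathcal E(\Omega)$ whose stress $\sigma=A*C\varepsilon$ satisfies (3). Conforming Galerkin methods converge to it. Its strain may be a distribution with a part concentrated on the boundary, as in stress gradient elasticity [18].

**Proposition 1.** *Let $A$ have order $\alpha$. Each smooth load has a unique finite energy solution. It satisfies $\|\varepsilon\|_A\lesssim\|F\|_{H^{\alpha/2}}$ and $\sigma\in H^{\alpha/2}_{\rm loc}(\mathbb R^n)$. In particular, the stress is Hölder continuous if $\alpha>n$.*

*Proof.* By (1), $\|\cdot\|_{H^{-\alpha/2}}\lesssim\|\cdot\|_A$. Hence $\varepsilon\mapsto\langle F,\varepsilon\rangle$ is bounded on $\mathcal E(\Omega)$, and the Lax–Milgram lemma applies to $(C\cdot,\cdot)_A$. Since $\int|\hat\sigma|^2/a<\infty$, the stress is the sum of a smooth field and a field in $H^{\alpha/2}$. The last claim is Sobolev's embedding. ∎

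## 3. Solvability of the traction problem

### 3.1. Nonexistence for bounded kernels and for orders $\alpha\ge2$

In this subsection $B$ is the unit ball, and we assume only that
$$\int_1^Rk^2a(k)\,dk=O(R)\qquad\text{as }R\to\infty.\tag{4}$$
This holds for kernels of order $\alpha\ge2$. It also holds for all bounded kernels, because then $\int_0^\infty k^{n-1}a\,dk<\infty$. Summing over dyadic intervals, (4) gives, for $0<t\le1$,
$$\int_0^\infty a(k)\min(1,t^2k^2)\Big(\frac k{1+k}\Big)^{n-1}dk\lesssim t.\tag{5}$$

**Lemma 2.** *Assume (4). Let $\phi$ be a radial function and $\psi$ a radial vector field, both integrable and supported in $\overline B$. If $A*\phi$ is a constant $c$ in $B$ and $A*\psi=x$ in $B$, then $\phi=0$.*

*Proof.* Let $f$ be $\phi$ or $\psi$, and let $V$ be $A*\phi-c$ or $A*\psi-x$, respectively. Then $V=0$ in $B$. The Fourier transform acts on radial profiles through a Bessel kernel $j(kr)$, where $j(s)$ and its derivatives are $O((1+s)^{-(n-1)/2})$.

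We first check that $\|f\|_A<\infty$. Write $f=f_1+f_2$ with $f_1=f1_{\{|x|<1/2\}}$. Then $|\hat f_2|\lesssim(1+|\xi|)^{-(n-1)/2}$, so $\|f_2\|_A<\infty$. For a radial mollifier $\rho$ with small support,
$$\|\rho*f_1\|_A^2=\int(A*f)\cdot(\rho*\rho*f_1)-(\rho*f_2,\rho*f_1)_A\le K+\|f_2\|_A\|\rho*f_1\|_A ,$$
with $K$ independent of $\rho$. Thus $\|f_1\|_A<\infty$.

The radial inversion integral for $A*f$ now converges absolutely for $r>0$, so $A*f$ is continuous. By mollification, $(f,g)_A=\int(A*f)\cdot g$ for every compactly supported integrable $g$ of finite energy. Put
$$\omega(t)^2=\int a|\hat f|^2\min(1,t^2|\xi|^2)\,d\xi .$$
For $0<s\le t\le1/4$, the profile of $V$ satisfies $V(1+s)=V(1+s)-2V(1)+V(1-s)$. We take this second difference in the inversion integral and use the Cauchy–Schwarz inequality and (5). This gives
$$\sup_{|x|\le1+t}|V|\lesssim t^{1/2}\omega(t).$$

Let $f_z=f(\cdot-z)$ with $|z|\le t$. Since $\int\psi=0$, in both cases we have
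$$\|f-f_z\|_A^2=2\int(A*f)\cdot(f-f_z)=-2\int V\cdot f_z\lesssim t^{1/2}\omega(t)\int_{1-t<|x|<1}|f|.$$
The mean of the left side over $|z|\le t$ is comparable to $\omega(t)^2$. Hence $\omega(t)=o(t^{1/2})$, and $\sup_{|x|\le1+t}|V|=o(t)$.

Finally, consider the identity
$$\int(A*\phi)(x)\,\psi_1(x-te_1)\,dx=\int(A*\psi_1)(x)\,\phi(x+te_1)\,dx.$$
Its left side is $o(t)$ and its right side is $-t\int\phi+o(t)$. Therefore $\int\phi=0$, and $\|\phi\|_A^2=c\int\phi=0$. The entire function $\hat\phi$ vanishes on a set of positive measure, so $\phi=0$. ∎

**Theorem 3.** *Assume (4). For $\Omega=B$ and $F=I+x_1e_1\otimes e_1$, problem (2) has no solution with integrable strain.*

*Proof.* Suppose that $u$ is such a solution. The integrable field $(C\varepsilon)e_1$ satisfies $\operatorname{div}A*((C\varepsilon)e_1)=1$ in $B$. Averaging this vector field over $O(n)$ and multiplying by $n$ gives a radial field $\psi$ with $A*\psi=x$ in $B$.

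Averaging $u$ over $O(n)$ gives a solution $\bar u=U(|x|)x/|x|$ for the load $F=I$. Its gradient is symmetric and integrable. The integral $\int_B(\nabla\bar u^T-(\operatorname{div}\bar u)I):\nabla v$ depends only on the trace of $\bar u$, which is that of $U(1)x$. Consequently
$$\operatorname{div}(1_BC\nabla\bar u)=\nabla\phi,\qquad\phi=1_B\big[(\lambda+2\mu)\operatorname{div}\bar u-2\mu(n-1)U(1)\big].$$
By equilibrium $A*\phi$ is constant in $B$, so Lemma 2 gives $\phi=0$. Since $\int\phi=(2\mu+n\lambda)|B|U(1)$, we obtain $U(1)=0$, then $\operatorname{div}\bar u=0$, and then $\bar u=0$. This contradicts (3) with $F=I$ and $v=x$. ∎

### 3.2. Korn's inequality and flattening of the boundary

From now on $0<\alpha<n$. We first work with kernels satisfying
$$a(k)\approx k^{-\alpha},\qquad|a^{(m)}(k)|\lesssim k^{-\alpha-m}\qquad\text{for all }k>0.\tag{6}$$
Lemma 7 reduces the general case to this one. Such kernels obey $|\partial^\beta A(x)|\lesssim|x|^{\alpha-n-|\beta|}$. The class (6) is invariant under $a(k)\mapsto R^\alpha a(Rk)$. Implicit constants depend on the kernel only through the constants in (6), so all estimates can be rescaled. We freely use the mapping, commutator, pseudolocality and elliptic regularity properties of pseudodifferential operators [10].

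We write $x=(x',y)$, $\mathbb H=\{y>0\}$, $1_+=1_{\mathbb H}$ and $I'=I-e_n\otimes e_n$. Let
$$X=\dot H^{-\alpha/2}(\mathbb R^n),\qquad Y=\dot H^{\alpha/2}(\mathbb R^n),$$
and let $X_+$ be the closure in $X$ of $\{1_+\nabla v:v\in C_c^\infty(\mathbb R^n;\mathbb R^n)\}$. On distributions supported in a fixed ball, the homogeneous and inhomogeneous norms are equivalent.

Fix a radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Put $\chi_j=\chi(2^j\cdot)$ and $\phi_j=\chi_j-\chi_{j+1}$. In either space we write
$$\|f\|_j=2^{j(n-\alpha)/2}\|f\|.$$
This is the norm of $2^{-j\alpha}f(2^{-j}\cdot)$ in $X$, and of $f(2^{-j}\cdot)$ in $Y$.

The weights $|\xi|^{\pm\alpha}$ are in the Muckenhoupt class $A_2$. The weighted Mikhlin theorem [13], applied on the Fourier side, therefore gives the following fact.

**(M)** *If $|\partial^\beta m(x)|\le|x|^{-|\beta|}$ for $|\beta|\le n$, then multiplication by $m$ is bounded on $X$ and on $Y$.*

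Taking $m=\sum\pm\phi_j$ with random signs yields $\sum\|\phi_jf\|^2\lesssim\|f\|^2$. By duality, $\|\sum f_j\|^2\lesssim\sum\|f_j\|^2$ whenever $\operatorname{supp}f_j\subset\operatorname{supp}\phi_j$.

**Lemma 4 (Korn's inequality).** *For $G\in X_+$ we have $\|G\|_X\lesssim\|\operatorname{sym}G\|_X$.*

*Proof.* Let $G=1_+\nabla v$, $E=\operatorname{sym}G$, $w=1_+v$ and $U=v|_{y=0}$. We prove the inequality for each tangential frequency $\xi'$. By scaling we may take $|\xi'|=1$.

Given $b\in\mathbb C^n$, there is a smooth compactly supported symmetric $\tau(y)$ with $\operatorname{div}(e^{i\xi'\cdot x'}\tau)=0$ and $\tau(0)e_n=b$. Indeed, choose the last column with the given initial value and satisfying the last equation. Then solve the remaining equations algebraically for the tangential block. Pairing $\tau$ with $E$ and integrating by parts gives
$$|\hat U(\xi')|^2\lesssim\int|\xi|^{-\alpha}|\hat E|^2d\xi_n.$$
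Since $\nabla w=G+U\otimes e_n\,\delta(y)$, we have $|\xi||\hat w|\lesssim|\hat E|+|\hat U|$. Hence $\int|\xi|^{-\alpha}|\hat w|^2d\xi_n$ obeys the same bound. The first $n-1$ columns of $G$ are tangential derivatives of $w$, and together with $E$ they determine $G$. ∎

We flatten the boundary with maps
$$\Phi(x)=x+\kappa h(x)e_n,\qquad|\partial^\beta h(x)|\lesssim|x|^{1-|\beta|}\quad(x\ne0,\ |\beta|\ge0),\tag{7}$$
where $\kappa\ge0$ is small. Their cofactor matrix is
$$M=I+\kappa N[h],\qquad N[h]=\partial_nh\,I-\nabla h\otimes e_n.$$
Note that $\operatorname{div}N[h]=0$ and $N[h]e_n=-\nabla'h$. Let $A_\Phi$ be the operator with kernel $A(\Phi(x)-\Phi(z))$, and put
$$TG=A_\Phi C(GM^T),\qquad LG=(TG)M,\qquad T_0G=A*CG.$$
If $G=1_+\nabla(v\circ\Phi)$, then $TG$ is the stress produced by $v$ in the body $\Phi(\mathbb H)$, composed with $\Phi$. Moreover, $\langle LG,G\rangle$ is twice the strain energy of $v$.

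**Lemma 5.** *The operators $A_\Phi-A*$, $T-T_0$ and $L-T_0$ map $X$ to $Y$ with norm $O(\kappa)$. Consequently $\langle LG,G\rangle\gtrsim\|G\|_X^2$ on $X_+$ for small $\kappa$.*

*Proof.* By (M) and Lemma 4 it suffices to treat $K=A_\Phi-A*$. By Schur's test and the consequences of (M), it suffices to prove that
$$\|\phi_iK\phi_l\|_{X\to Y}\lesssim\kappa\,2^{-|i-l|(n-\alpha)/2}.$$
If $i\ge l+3$, then $|x|\le|z|/2$ on the support, and $|\partial_x^\beta\partial_z^\gamma K(x,z)|\lesssim\kappa|x|^{-|\beta|}|z|^{\alpha-n-|\gamma|}$. This gives the bound after rescaling $x$ and $z$ separately. The case $l\ge i+3$ is symmetric.

If $|i-l|\le2$, rescale to $l=0$ and modify $h$ outside the relevant annulus so that it is smooth with compact support. Write $\Phi(x)-\Phi(z)=J(x,z)(x-z)$, where $J=I+O(\kappa)$ with all derivatives. Then $K$ has amplitude
$$|\det J|^{-1}a(|J^{-T}\xi|)-a(|\xi|).$$
For $|\xi|\ge1$ this is $O(\kappa)$ as a symbol of order $-\alpha$. For $|\xi|\le1$ it is $O(\kappa|\xi|^{-\alpha})$ with all its derivatives in $x$ and $z$, and contributes a smooth kernel. ∎

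**Lemma 6.** *Let $D$ be a domain whose boundary is smooth near the support of $\theta\in C_c^\infty(\mathbb R^n)$. For $v\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ there is a rigid motion $r_v$, linear in $v$, such that*
$$\|\theta1_D(v-r_v)\|_{H^{-\alpha/2}}\lesssim\|1_D\varepsilon_v\|_{H^{-\alpha/2}}.$$
*If $\varepsilon_v$ is replaced by $\nabla v$, then $r_v$ can be taken constant.*

*Proof.* Second derivatives of $v$ are combinations of first derivatives of $\varepsilon_v$. On a connected interior subdomain, the estimate therefore follows from Poincaré's inequality in negative norms. This fixes $r_v$, which we subtract from $v$.

Near a boundary point, choose a unit vector $b$ transversal to $\partial D$. For a test function $\varphi$ supported there, solve $\partial_b\tau=\varphi$ with $\tau=0$ on $\partial D$. In coordinates which straighten both $\partial D$ and $b$, we have $\tau=\int_0^y\varphi$. Thus the local $H^{\alpha/2}$ norm of $\tau$ is controlled by that of $\varphi$. Choose a cutoff $\vartheta$ equal to $1$ near $\operatorname{supp}\varphi$, such that $\tau\partial_b\vartheta$ vanishes near $\partial D$. Then
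$$\int_D\varphi\,v\cdot b=-\int_D\vartheta\tau\,(\varepsilon_vb)\cdot b-\int_D\tau(\partial_b\vartheta)\,v\cdot b.$$
The last term is covered by the interior estimate. We conclude by taking $n$ independent vectors $b$ and a partition of unity. ∎

**Lemma 7 (Localization).** *Let $A$ have order $\alpha<n$, let $\Omega\cap B_8=\Phi(\mathbb H)\cap B_8$, and let $\varepsilon$ be the finite energy solution for a smooth load $F$. Form $T$ with a kernel $\tilde A$ which satisfies (6) and has $\tilde a=a$ for $k\ge2$. Then there are $G\in X_+$ and $Z\in C^\infty(B_3)$ such that, for each $m$,*
$$\|G\|_X+\|Z\|_{C^m(B_3)}\lesssim\|\varepsilon\|_A,$$
*and*
$$\sigma\circ\Phi=TG+Z\circ\Phi\ \text{ in }B_2,\qquad\big\langle((\sigma-F)\circ\Phi)M,\,1_+\nabla v\big\rangle=0\ \text{ for }v\in C_c^\infty(B_2).\tag{8}$$
*If $\Phi$ is smooth, then $\varepsilon\circ\Phi=\operatorname{sym}(G\,D\Phi^{-1})$ in $B_2$. The constants do not depend on $\kappa$ or on $\Omega\setminus B_8$.*

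*Proof.* Let $1_\Omega\varepsilon_{v_k}\to\varepsilon$, and take $\theta\in C_c^\infty(B_5)$ equal to $1$ on $B_4$. Apply Lemma 6 to the components of $\nabla\theta$, working inside $B_8$. The strains of $w_k=\theta(v_k-r_{v_k})$ then converge in $X$ to some $\varepsilon_1$. It satisfies $\|\varepsilon_1\|_X\lesssim\|\varepsilon\|_A$ and equals $\varepsilon$ in $B_4$.

Compactly supported Lipschitz functions can be approximated in $H^1$ by smooth ones, so $1_+\nabla(w_k\circ\Phi)\in X_+$. By Lemma 5 these gradients converge to some $G$ with $\|G\|_X\lesssim\|\varepsilon_1\|_X$.

Put $Z=A*C\varepsilon-\tilde A*C\varepsilon_1$. The low frequencies of each term are smooth, with the required bound. The high frequencies are given by a pseudodifferential operator acting on $\varepsilon-\varepsilon_1$, and are smooth in $B_3$ by pseudolocality. Finally, use the Lipschitz test function $v\circ\Phi^{-1}$ in (3). ∎

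Enlarging the body by a factor $R\ge1$ replaces $a$ by $R^\alpha a(R\,\cdot)$. This preserves the constants in (1), and keeps $\int_{|\xi|\le2}a$ bounded. Lemma 7 can thus be applied at arbitrarily small scales with uniform constants.

### 3.3. Boundary regularity and existence of integrable strains

**Lemma 8.** *Let $\Phi$ be as in (7), with $h$ smooth and compactly supported; the case $\Phi=\mathrm{id}$ is allowed. Let $0<\delta<\min(1,\alpha/2)$. There is an integer $m$ with the following property. If $G\in X_+$, if $Q$ is a smooth matrix field on $B_{1/2}$, and if*
$$\langle LG+Q,1_+\nabla v\rangle=0\qquad\text{for }v\in C_c^\infty(B_{1/2}),$$
*then*
$$\|\chi_jG\|_j\lesssim2^{-\delta j}\big(\|G\|_X+\|Q\|_{C^m(B_{1/2})}\big)\qquad(j\ge0).$$

*Proof.* Put $s=-\alpha/2$ and $\Sigma=LG+Q$. Let $H^{s,l}$ consist of the distributions with $l$ tangential derivatives in $H^s$. All spaces below are local in $B_{1/2}$, and each inclusion comes with the corresponding estimate. Locally, $L$ and $A_\Phi$ are pseudodifferential operators of order $-\alpha$.

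Write $G=\lim1_+\nabla v_k$. By Lemma 6 we may assume that $1_+v_k\to w$ in $H^s$. The tangential derivatives of $w$ are columns of $G$.

*Tangential derivatives.* Suppose that $G\in H^{s,l}$. Then $w\in H^{s,l+1}$ and $\Sigma\in H^{-s,l}$. For a cutoff $\theta$, the field $G_\theta=\theta G+w\otimes\nabla\theta$ belongs to $X_+$ and satisfies
$$\langle LG_\theta,1_+\nabla v\rangle=\langle Q_\theta,1_+\nabla v\rangle-\langle\Sigma\nabla\theta,1_+v\rangle,$$
where
$$Q_\theta=[L,\theta]G+L(w\otimes\nabla\theta)-\theta Q\in H^{-s,l+1}.$$
Apply $l$ tangential derivatives and a tangential difference quotient, and test with the same derivatives of $\theta w$. This is legitimate after tangential mollification, because $X_+$ is invariant under tangential translations.

Commutators of $L$ with these derivatives have order $-\alpha$ and are controlled by the inductive hypothesis. In the term containing $1_+v$, move the difference quotient onto the test function; it is then bounded by the gradient of the test function. Coercivity gives $G_\theta\in H^{s,l+1}$. Thus $G,w\in H^{s,l}$ for every $l$.

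*The normal derivative.* Since $\operatorname{div}\Sigma=0$ in $\mathbb H$, the restriction of $\Sigma e_n$ to $\mathbb H$ is in $H^{1-s}$. Let $z=\theta\,C(GM^T)Me_n$. The difference $A_\Phi z-\theta(LG)e_n$ is a commutator of order $-\alpha-1$ applied to $G$. Hence $A_\Phi z$ agrees in $\mathbb H$ with some $\tilde z\in H^{1-s}$.

For small $t>0$, both $z$ and $z_t=z(\cdot-te_n)$ are supported in $\overline{\mathbb H}$. Therefore
$$\|z-z_t\|_X^2\lesssim\langle A_\Phi(z-z_t),z-z_t\rangle=2\langle\tilde z,z-z_t\rangle+\langle A_\Phi z_t,z_t\rangle-\langle A_\Phi z,z\rangle=O(t).$$
Together with the tangential regularity, this gives $z\in H^{s+\tau}$ for every $\tau<1/2$.

Next, $\partial_nw=Ge_n+U(x')\delta(y)$ for some distribution $U$. The tangential regularity of $w$ and $G$ forces $U$ to be smooth. Since $\delta\in H^{\tau-1}(\mathbb R)$, it follows that $w\in H^{s+\tau,l}$ for every $l$. The tangential columns of $G$ are therefore in $H^{s+\tau}$. So is $Ge_n$, because the map $b\mapsto C(b\otimes Me_n)Me_n$ is invertible. By interpolation, $G\in H^{s+\tau,l}$ for all $\tau<1/2$ and all $l$.

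*Decay.* Choose $\tau\in[0,1/2)$ with $\tau+\alpha/2-1/2\ge\delta$, and put $s'=s+\tau$. After a cutoff, $G\in L^\infty_{x'}H^{s'}_y$. For $\varphi$ supported in $[-2,2]$ and $r\le1$ we have
$$\|\varphi(\cdot/r)\|_{H^{-s'}(\mathbb R)}\lesssim r^{s'+1/2}\|\varphi\|_{H^{\alpha/2}(\mathbb R)},$$
because $-1/2<-s'\le\alpha/2$. By duality, $\|\chi\,G(r\cdot)\|_X\lesssim r^{s'-1/2}\le r^{\delta-\alpha}$ for small $r$. This is the assertion with $r=2^{-j}$. The finitely many remaining values of $j$ follow from (M). ∎

**Theorem 9.** *Let $A$ have order $\alpha<n$, let $\Omega$ be smooth, and let $0<\delta<\min(1,\alpha/2)$. For every smooth load, the finite energy solution satisfies*
$$\sigma\in C^\delta(\overline\Omega),\qquad|\varepsilon(x)|\lesssim\operatorname{dist}(x,\partial\Omega)^{\delta-\alpha}\quad(x\in\Omega).$$
*If $\alpha<2$, it is a solution with integrable strain, and $\varepsilon\in L^p$ for $1\le p<2/\alpha$.*

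*Proof.* After a rigid motion and a fixed dilation, Lemmas 7 and 8 apply at each $\bar x\in\partial\Omega$. They give, uniformly in $\bar x$ and small $r$,
$$\|\chi\,\varepsilon(\bar x+r\,\cdot)\|_X\lesssim r^{\delta-\alpha}.\tag{9}$$

Let $x\in\Omega$ have small distance $d$ from its nearest boundary point $\bar x$. Split $\varepsilon$ into a part within distance $O(d)$ of $\bar x$ and dyadic annular parts. By (9), an annulus of radius $r$ contributes $O(r^{\delta-|\beta|})$ to $\partial^\beta\sigma$ on $B_d(x)$. For $|\beta|\ge1$ these contributions sum to $O(d^{\delta-|\beta|})$.

Rescale the near part by $d$ and multiply it by $d^{\alpha-\delta}$. It is then bounded in $X$. In the rescaled ball it is the strain of a displacement which solves a system with symbol
$$d^{-\alpha}a(|\xi|/d)\big(\mu|\xi|^2I+(\lambda+\mu)\xi\otimes\xi\big)$$
and with uniformly smooth right side. Interior elliptic regularity gives $|\varepsilon(x)|\lesssim d^{\delta-\alpha}$ and $|\nabla\sigma(x)|\lesssim d^{\delta-1}$. It also gives smoothness away from the boundary. This proves the first assertion.

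If $\alpha<2$, take $\delta$ close to $\alpha/2$, so that $\delta-\alpha>-1$. Then $\varepsilon|_\Omega\in L^p$ in the stated range. Cover $\partial\Omega$ by $O(r^{1-n})$ balls of radius $r$. By (9), the action of $\varepsilon$ on a test function cut off to these balls is $O(r^{1+\delta-\alpha})$, which tends to zero. Thus no part of $\varepsilon$ is concentrated on $\partial\Omega$. Finally, $\varepsilon$ is a symmetric gradient in $\Omega$ by Lemma 6, and Korn's inequality for $p>1$ puts the displacement in $W^{1,p}(\Omega)$. ∎

## 4. Stress singularities at notches

### 4.1. The stress at a given scale

We again assume (6), and fix $\delta$ and $m$ as in Lemma 8. For $G\in X$ put
$$g_l=\|\chi_lG\|_l,\qquad W_l(z)=\int A(z-\Phi(x))\,C(\phi_lGM^T)(x)\,dx.$$
Let $W_l^0$ be the same expression for $\Phi=\mathrm{id}$. Thus $T(\phi_lG)=W_l\circ\Phi$ and $T_0(\phi_lG)=W_l^0$. The bounds on $A$ give, for $|z|\le2^{-l}/3$,
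$$|\partial^\beta W_l|\lesssim2^{l|\beta|}g_l,\qquad|\partial^\beta(W_l-W_l^0)|\lesssim\kappa\,2^{l|\beta|}g_l.\tag{10}$$
The stress produced at the origin by the strains on scales larger than $2^{-j}$ is
$$S_j(G)=\sum_{l<j}W_l(0),\qquad\text{or}\qquad S_j^0(G)=\sum_{l<j}W_l^0(0)$$
in the flat case. Both are $O(\|G\|_j)$, since $g_l\lesssim2^{(l-j)(n-\alpha)/2}\|G\|_j$.

**Lemma 10.** *We have*
$$\|\chi_j(TG-S_j(G))\|_j\lesssim\sum_{l\le j}2^{l-j}g_l,$$
$$\|\chi_j(LG-T_0G-S_j(G)M+S_j^0(G))\|_j\lesssim\kappa\sum_{l\le j}2^{l-j}g_l.$$

*Proof.* Write $G=\chi_jG+\sum_{l<j}\phi_lG$. The terms $\chi_jG$, $\phi_{j-1}G$ and $\phi_{j-2}G$ are covered by Lemma 5, (10) and (M). For $l\le j-3$, the contribution to the second expression is
$$(W_l\circ\Phi-W_l(0))M-(W_l^0-W_l^0(0)).$$
By (10), its derivatives on $\operatorname{supp}\chi_j$ are $O(\kappa g_l2^l|x|^{1-|\beta|})$. Now apply (M). The first estimate is proved in the same way. ∎

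For $Q\in Y$, Lemma 4 provides a unique $\mathcal GQ\in X_+$ such that
$$\langle T_0\mathcal GQ+Q,G'\rangle=0\qquad\text{for all }G'\in X_+.$$
It satisfies $\|\mathcal GQ\|_X\lesssim\|Q\|_Y$.

For a flat solution $G$ as in Lemma 8, the limit $\mathsf s(G)=\lim_jS_j^0(G)$ exists. By Lemma 10 it is the value of the stress $T_0G$ at the origin, in the sense of $L^2$ means. Put
$$[Q]_j=\|Q\|_j+\|Q(2^{-j}\cdot)\|_{C^m(B_{1/2})}.$$
Lemma 8, rescaled, gives for $J\ge j$
$$|\mathsf s(\mathcal GQ)|\lesssim[Q]_j,\qquad\|\chi_J\mathcal GQ\|_J+|S_J^0(\mathcal GQ)-\mathsf s(\mathcal GQ)|\lesssim2^{-\delta(J-j)}[Q]_j.\tag{11}$$

### 4.2. Response of a half-space to shear

The next result fixes the sign of the effect of a notch.

**Proposition 11.** *There is a function $\beta$ on $(0,\infty)$, bounded above and below by positive constants, with the following property. Let $\zeta\in C_c^\infty(\mathbb R^{n-1})$ be radial. Let $Q$ be a smooth compactly supported matrix field with $\operatorname{div}Q=0$, and $Qe_n=-\nabla'\zeta$ on $\{y=0\}$. Then $\mathsf s(\mathcal GQ)=r[\zeta]I'$, where*
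$$r[\zeta]=\frac{1+(n-2)\nu}{(n-1)(2\pi)^{n-1}}\int\beta(|\xi'|)\,|\xi'|\,\hat\zeta(\xi')\,d\xi'.\tag{12}$$

*Proof.* The stress $\sigma=T_0\mathcal GQ$ satisfies $\operatorname{div}\sigma=0$ in $\mathbb H$ and $\sigma e_n=\nabla'\zeta$ on the boundary. Among symmetric fields in $Y$ with these properties, it minimizes $\int a^{-1}C^{-1}\hat\sigma:\overline{\hat\sigma}$. Indeed, in this inner product it is orthogonal to all fields satisfying the homogeneous constraints. The minimization decouples in $\xi'$. After a rotation and a rescaling of $y$, we take $\xi'=e_1$. The weight becomes an even function $b(\eta)\approx(1+\eta^2)^{-\alpha/2}$ of the normal frequency.

*Factorization.* Write $b=|\hat q|^2$. Here $\hat q$ is $(1+i\eta)^{-\alpha/2}$ times an outer function of the lower half-plane which is bounded and has bounded inverse. Then $q\in H^{-1/2}(\mathbb R)$ is real and supported in $[0,\infty)$. We multiply $b$ by a constant so that $\langle q,e^{-y}\rangle=1$.

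Put $\sigma(y)=\langle q,\Theta(y+\cdot)\rangle$. This turns the energy into $\int C^{-1}\Theta:\overline\Theta\,dy$. By the Paley–Wiener theorem, $\sigma$ is in equilibrium for $y>0$ exactly when $\Theta$ is. The constraints involve only $\Theta|_{y>0}$, so the minimizer vanishes for $y<0$.

The out-of-plane shear components decouple and vanish. Equilibrium gives
$$\Theta_{11}=\Psi'',\qquad\Theta_{1n}=-i\Psi',\qquad\Theta_{nn}=-\Psi,\qquad\Psi\in H^2(0,\infty).$$
With $\tau=\Psi''-\Psi$, minimization over the remaining components gives $\Theta_{ij}=\nu\tau\delta_{ij}$ for $1<i,j<n$. The boundary conditions become
$$\langle q,\Psi\rangle=0,\qquad\langle q,\Psi'\rangle=-|\xi'|\hat\zeta,$$
where $|\xi'|$ is the original frequency. By linearity we may take the data real. Up to a constant factor, the energy is
$$\int_0^\infty(\Psi''^2+2\Psi'^2+\Psi^2-\nu\tau^2)\,dy=(1-\nu)\|\tau\|^2-2\Psi(0)\Psi'(0).$$
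Norms and products are now those of $L^2(0,\infty)$.

*Reduction to a linear system.* Define
$$f_0=e^{-y},\qquad f_1=q*(1_{y>0}e^{-y}),\qquad f_2=\tfrac12\,q*e^{-|y|},$$
and $t_i=\langle f_i,\tau\rangle$. The first boundary condition gives
$$\Psi=t_2e^{-y}-\tfrac12\int_0^\infty e^{-|y-z|}\tau(z)\,dz.$$
The second becomes $t_1=|\xi'|\hat\zeta$, and the energy equals
$$(1-\nu)\|\tau\|^2-\tfrac12t_0^2+2t_2^2.$$
This is at least $\omega\|\tau\|^2$, where $\omega=\frac34-\nu>\frac14$. The minimizer is therefore a multiple of the solution of
$$(1-\nu)\tau=f_1+\tfrac12t_0f_0-2t_2f_2.\tag{13}$$
For this solution $t_1\approx\|f_1\|^2\approx1$. Also $\tau\in H^{1/2}(0,\infty)$ with a uniform bound. Hence $\sigma(y)$ is bounded and continuous on $[0,\infty)$, and $\sigma_{11}(0)=\langle q,\tau\rangle$. We define $\beta=\langle q,\tau\rangle/t_1$. It is bounded above, and it remains to bound $\langle q,\tau\rangle$ from below.

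*Positivity.* Put
$$m_1=\frac1{2\pi}\int\frac{b\,d\eta}{1+\eta^2},\qquad m_2=\frac1{2\pi}\int\frac{b\,d\eta}{(1+\eta^2)^2},\qquad m_3=\langle f_0,f_2\rangle.$$
These numbers are bounded, and $0<m_2\le m_1$. We use Plancherel's theorem and the fact that $f_2=e^y/2$ for $y<0$. They give
$$\langle q,f_1\rangle=\langle q,f_2\rangle=\|f_1\|^2=m_1,\qquad\langle f_1,f_2\rangle=m_2,$$
$$\|f_2\|^2=m_2-\tfrac18,\qquad\langle f_0,f_1\rangle=\|f_0\|^2=\tfrac12.$$
Pairing (13) with $f_0$ and $f_2$ yields
$$\omega t_0+2m_3t_2=\tfrac12,\qquad(\omega+2m_2)t_2-\tfrac12m_3t_0=m_2.$$
With $\Delta=\omega(\omega+2m_2)+m_3^2$, the solution is
$$t_0=\frac{\omega/2+m_2-2m_2m_3}{\Delta},\qquad1-2t_2=\frac{\omega^2+m_3^2-m_3/2}{\Delta}.$$
Pairing (13) with $q$ gives $(1-\nu)\langle q,\tau\rangle=m_1(1-2t_2)+t_0/2$. Completing squares, we find
$$(1-\nu)\Delta\,\langle q,\tau\rangle=m_1\big(\omega^2-\tfrac1{16}\big)+(m_1-m_2)\big(m_3-\tfrac14\big)^2+m_2\big(m_3-\tfrac34\big)^2+\frac\omega4.\tag{14}$$
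Every term is nonnegative, and the last exceeds $1/16$. Thus $\beta\approx1$.

The tangential trace of the boundary stress has Fourier transform $(1+(n-2)\nu)\beta|\xi'|\hat\zeta$. Dominated convergence and rotational symmetry now give (12). ∎

### 4.3. Blow-up of the stress at the tip

For $n=2$ the domain in the next theorem has a re-entrant corner, and for $n\ge3$ it has a conical notch.

**Theorem 12.** *Let $A$ have order $\alpha\in(0,n)$. There are $\kappa_0>0$ and $\gamma_2\ge\gamma_1>0$, depending only on $n$, $C$ and $A$, with the following property. Let $0<\kappa<\kappa_0$, and let $\Omega$ be a bounded Lipschitz domain which coincides near the origin with $\{y>-\kappa|x'|\}$. Then there is a smooth load, with no body force and vanishing near the origin, whose finite energy solution satisfies*
$$c\,\varrho^{-\gamma_1\kappa}\le\frac1{|\Omega\cap B_\varrho|}\int_{\Omega\cap B_\varrho}\operatorname{tr}\sigma\,dx\le c^{-1}\varrho^{-\gamma_2\kappa}\tag{15}$$
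*for some $c>0$ and all small $\varrho$.*

*Proof.* After a dilation we are in the setting of Lemma 7 with $h(x)=-|x|$. The operators below are formed with $\tilde A$. Implicit constants are independent of $\kappa$, of $\Omega$ and of all scale indices.

*Step 1: the notch as a sum of bumps, and the load.* Fix a radial positive definite $\varphi\in C_c^\infty(B_1)$, normalized by
$$\int_0^\infty(\varphi(0)-\varphi(te_1))\,t^{-2}dt=1.$$
Put
$$H_j(x)=\int_{2^j}^\infty\varphi(tx)\,t^{-2}dt=2^{-j}H_0(2^jx),\qquad h_j=H_j-H_{j+1}.$$
The function $H_j$ has compact support. The difference
$$H_j-h=2^{-j}\varphi(0)-\int_0^{2^j}(\varphi(tx)-\varphi(0))\,t^{-2}dt$$
is smooth. Each $h_j$ is smooth, and its restriction to $\{y=0\}$ is positive definite. The integral $\int|\xi'|\hat h_j\,d\xi'$ of that restriction is independent of $j$. By Proposition 11,
$$r_j:=r[h_j]\approx1,\qquad\mathsf s\big(\mathcal G(I'N[h_j])\big)=r_jI'.\tag{16}$$

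Choose a radial $\zeta\in C_c^\infty(\mathbb R^{n-1})$ which is constant near $0$ and makes $\int|\xi'||\hat\zeta-\hat\varphi|\,d\xi'$ small, with $\varphi$ restricted to $\{y=0\}$. For instance, take $\zeta=\varphi-\chi_l(\varphi-\varphi(0))$ with $l$ large. Then $r[\zeta]\approx1$ for all kernels with the given constants in (6).

Choose $\rho\in C_c^\infty(\mathbb R)$ with $\rho(y)=y$ near $0$, and put
$$F_*=-\zeta\rho''I'+\rho'\,(\nabla'\zeta\otimes e_n+e_n\otimes\nabla'\zeta)-\rho\,\Delta'\zeta\;e_n\otimes e_n.$$
This field is symmetric and divergence free. It vanishes near the origin, and $F_*e_n=\nabla'\zeta$ on $\{y=0\}$. We dilate it once so that it vanishes on $B_4$.

Our load is $F=F_*(2^{j_0}\cdot)$. Here $j_0$ is so large that $\operatorname{supp}F\subset B_1$ and $\eta:=2^{-j_0(n-\alpha)/2}\le\kappa$. By Proposition 11 and scaling,
$$\mathsf s(\mathcal G(-F))=p_*I',\qquad p_*\approx1.$$

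*Step 2: a flat problem with a small source.* Proposition 1 and Lemma 7 give $G$ and $Z$ satisfying (8), with $\|G\|_X+\|Z\|_{C^m(B_3)}\lesssim\eta$; we may increase $m$ as needed. Both $\Phi$ and $F$ are invariant under the orthogonal maps of $x'$. We therefore average $G$, $Z$ and $\sigma$ over this group. This preserves (8) and the means in (15). Put
$$R=LG-T_0G+\chi_0\big((Z\circ\Phi)M-Z\big)-\big((F\circ\Phi)M-F\big).$$
By Lemma 5 and (M), $\|R\|_{j_0}\lesssim\kappa$. By (8), the field $G_*=G-\mathcal G(R-F)$ solves the flat equation of Lemma 8 with the smooth source $Z$. Moreover, $\|G_*\|_X\lesssim\eta$.

For $j\ge j_0$ define
$$\Sigma_j=Z(0)+S_j(G),\qquad D_j=S_j(G)-S_j^0(G),\qquad R_j=R-\kappa\Sigma_jN[h]-D_j,$$
$$\tilde g_j=2^{j_0-j}+\sum_{l\le j}2^{l-j}g_l.$$
On $\operatorname{supp}\chi_j$ both $F$ and $F\circ\Phi$ vanish. The field $Z$ is estimated like one of the terms $W_l$. Hence Lemma 10 and (10) give
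$$\begin{aligned}\|\chi_j(\sigma\circ\Phi-\Sigma_j)\|_j+|\Sigma_{j+1}-\Sigma_j|&\lesssim\tilde g_j,\\ \|\chi_jR_j\|_j+|D_{j+1}-D_j|&\lesssim\kappa\tilde g_j.\end{aligned}\tag{17}$$
We also have $\tilde g_{j+1}\lesssim\tilde g_j$. At the initial scale, $\tilde g_{j_0}+|\Sigma_{j_0}|\lesssim1$ and $|D_{j_0}|\lesssim\kappa$.

By symmetry, $\Sigma_j=p_jI'+p_j'\,e_n\otimes e_n$. Testing (8) with $\chi_{j+1}e_n$ and using (17), we obtain
$$|p_j'|\lesssim\tilde g_j+\kappa|p_j|.\tag{18}$$

*Step 3: decomposition by scales.* Put
$$b_j=|\Sigma_j|+\tilde g_j,\qquad Q_j=\chi_jR_j+\kappa\Sigma_jN[H_j].$$
Then $\|Q_j\|_j\lesssim\kappa b_j$, and
$$Q_j-Q_{j+1}=\kappa\Sigma_jN[h_j]+E_j,$$
where
$$E_j=\chi_jR_j-\chi_{j+1}R_{j+1}+\kappa(\Sigma_j-\Sigma_{j+1})N[H_{j+1}].$$
On $B_{2^{-j-1}}$ the singular terms cancel, and
$$E_j=\kappa(\Sigma_{j+1}-\Sigma_j)N[h-H_{j+1}]+D_{j+1}-D_j$$
is smooth. Thus $[E_j]_j\lesssim\kappa\tilde g_j$ by (17). Similarly, on $B_{2^{-j_0}}$ we have
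$$R-Q_{j_0}=\kappa\Sigma_{j_0}N[h-H_{j_0}]+D_{j_0},$$
so $[R-Q_{j_0}]_{j_0}\lesssim\kappa$.

For each $J\ge j_0$ we have the exact identity
$$G=G_{\rm in}+\sum_{j=j_0}^{J-1}\mathcal G(Q_j-Q_{j+1})+\mathcal GQ_J,\tag{19}$$
where $G_{\rm in}=G_*+\mathcal G(-F)+\mathcal G(R-Q_{j_0})$. By Lemma 8 and (11), $\mathsf s(G_{\rm in})=p_*I'+O(\kappa)$.

Let $P_J$ be the $(1,1)$ entry of
$$Z(0)+D_J+\mathsf s(G_{\rm in})+\sum_{j=j_0}^{J-1}\mathsf s\big(\mathcal G(Q_j-Q_{j+1})\big),$$
and put
$$u_J=2^{-\delta(J-j_0)}+\kappa\sum_{j=j_0}^J2^{-\delta(J-j)}b_j.$$
Apply Lemma 8 and (11) to the terms of (19), using only the energy bound for the last one. Recall that $\Sigma_J=Z(0)+D_J+S_J^0(G)$. We get $g_J+|p_J-P_J|\lesssim u_J$. Since $\delta<1$, this implies
$$\tilde g_J+|p_J-P_J|\lesssim u_J,\qquad b_J\lesssim|P_J|+u_J,\tag{20}$$
where the second bound uses (18). Furthermore, (16)–(18) and the bound on $E_J$ give
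$$P_{j_0}=p_*+O(\kappa),\qquad P_{J+1}=(1+\kappa r_J)P_J+O(\kappa u_J+\kappa^2|P_J|).\tag{21}$$

*Step 4: growth.* Let $U_J=\max_{j_0\le j\le J}2^{-\delta(J-j)/2}u_j$. By (20),
$$U_J\le2^{-\delta(J-j_0)/2}+K\kappa\Big(\max_{j\le J}|P_j|+U_J\Big).$$
For small $\kappa$ we absorb the last term, and obtain
$$u_J\lesssim2^{-\delta(J-j_0)/2}+\kappa\max_{j\le J}|P_j|.\tag{22}$$

We claim that $0<P_j\le2P_J$ whenever $j_0\le j\le J$. This holds for $J=j_0$. If it holds up to $J$, then $P_j\ge P_{j_0}/2\gtrsim1$ for $j\le J$. Equations (21) and (22) then give
$$\frac{P_{j+1}}{P_j}=1+\kappa r_j+O\big(\kappa2^{-\delta(j-j_0)/2}+\kappa^2\big)\qquad(j_0\le j\le J).$$
For small $\kappa$, the term $\kappa r_j$ dominates the error $O(\kappa^2)$. The other errors have sum $O(\kappa)$. Any product of consecutive ratios is therefore at least $1/2$, which proves the claim for $J+1$.

Taking logarithms, we conclude that
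$$\ln P_J=\kappa\sum_{j=j_0}^{J-1}r_j+O\big(1+\kappa^2(J-j_0)\big).\tag{23}$$

Finally, let $2^{-J-2}<\varrho\le2^{-J-1}$. By (17), (18), (20) and (22), the mean of $\operatorname{tr}\sigma$ over $\Omega\cap B_\varrho$ equals
$$\big(n-1+O(2^{-\delta(J-j_0)/2}+\kappa)\big)P_J.$$
Since $r_j\approx1$, formula (23) gives (15). ∎

The singular behaviour is generic. By linearity, the smooth loads for which $\sigma$ is bounded on $\Omega$ form a proper linear subspace. The proof uses only the energy bound and the equation near the tip, so it also applies when part of the boundary away from the tip is clamped. Galerkin stresses converge to $\sigma$ in $L^2(\Omega)$, so their maxima tend to infinity under mesh refinement.

Combining Theorems 3 and 12 gives the statement announced in the title.

**Corollary 13.** *Let $n\ge2$, and let $A$ be a kernel which is bounded or has an order $\alpha>0$. Then at least one of the following holds.*

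1. *On the unit ball, some smooth load has no solution with integrable strain.*
2. *At every sufficiently shallow notch, some smooth surface traction vanishing near the tip has a finite energy solution with unbounded stress.*

*Proof.* If $A$ is bounded or $\alpha\ge2$, apply Theorem 3. Otherwise $\alpha<2\le n$, and Theorem 12 applies. ∎

**Example 14.** Let $n=3$ and $A(x)=e^{-|x|/\ell}/(4\pi\ell^2|x|)$, so that $a=(1+\ell^2k^2)^{-1}$. Both alternatives of Corollary 13 hold.

As $|\xi'|\to\infty$, the factor $q$ in Proposition 11 tends to $2e^{-y}1_{y>0}$. In this limit $m_1=1$, $m_2=3/4$ and $m_3=1/2$, and the right side of (14) is $\omega(1-\nu)$. Pairing (13) with $f_1$ gives $\Delta t_1=1-\nu$. Hence
$$\beta\to\frac{3-4\nu}{4(1-\nu)}.$$
By the normalization of $\varphi$, $(2\pi)^{-2}\int|\xi'|\hat h_j\,d\xi'=\ln2$. From (12) and (23), the logarithm of the mean in (15), divided by $\ln(1/\varrho)$, has upper and lower limits equal to
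$$\frac{(1+\nu)(3-4\nu)}{8(1-\nu)}\,\kappa+O(\kappa^2).$$
For $\nu=0.3$ the coefficient of $\kappa$ is about $0.42$.

Several questions remain. Theorem 12 is perturbative in the slope, and gives no information on deep notches or cracks. It concerns the finite energy solution, and we have not examined uniqueness in larger classes. Isotropy enters the corner analysis through the symmetry reduction and the identity (14), and we do not know the corresponding statement for general stiffness tensors. We have not decided whether the stress is bounded for $\alpha=n$, which includes the planar Helmholtz kernel, although Theorem 3 rules out integrable strains there. Finally, local–nonlocal mixtures and kernels modified near the boundary are not of the form (2), and require a separate analysis.
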